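# Complete Compositional Proofs for Physically Coupled Hybrid Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article proves completeness of a compositional proof calculus for parallel hybrid systems whose components are coupled by continuous signals as well as by messages. The known completeness theorem for communicating hybrid programs excludes continuous coupling and relies on an undecidable oracle. The present calculus relies only on decidable real arithmetic. Its contracts refer to *recorders*, which are finite-dimensional polynomial systems driven by the interface of a component.

For compact components without infinite bursts of instantaneous jumps, a safety property over unbounded time has a compositional proof *if and only if* it is robust. No stability, small-gain, or observability assumption is needed. The key is that every $n$-dimensional component has a canonical recorder of dimension $O(\delta^{-2n})$ that can stand in for the component in all safety arguments with margin $\delta$. This bound is optimal up to a constant factor in the exponent. Robustness cannot be dropped: some valid properties have no compositional proof with a finite-dimensional recorder, regardless of the oracle.

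**Keywords:** Parallel hybrid systems, Continuous coupling, Compositional verification, Differential ghosts, Barrier certificates, Completeness

## 1 Introduction

This article asks when the safety of a parallel hybrid system can be proved one component at a time. Components of cyber-physical systems interact in two ways. They exchange messages, and they act on each other continuously, as generators do through a power line and wagons do through a coupling. A compositional proof replaces each component by a contract about these interactions. It is not evident that suitable contracts always exist, or that they can be checked when they do.

Brieger, Mitsch, and Platzer [1] answer the existence question for message passing. Their logic $\mathsf{dL}_{\mathrm{CHP}}$ stores the communication history in a recorder variable and combines local contracts by a parallel injection axiom. They prove the calculus complete relative to FOD, the first-order logic of differential equations. Two questions remain.

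First, their components cannot share continuous variables. The history of a continuous interaction is a function rather than a finite trace, so it does not fit in their recorder. Assume-guarantee rules for continuous coupling [10, 12, 13] are sound, but come without a guarantee that contracts exist for a safe system.

Second, FOD is undecidable, and it is expressive enough to state the original verification problem. Relative completeness therefore leaves open whether decomposition ever ends in obligations that a machine can check. Recent completeness results without an oracle [2–4] treat a system as a whole.

This article settles both questions for robust safety on compact state spaces. It replaces the history by a *recorder*: a ghost system with polynomial dynamics that reads only the signals and messages on an interface. A compositional proof consists of recorders and one polynomial invariant for each component. Each invariant mentions that component and its adjacent recorders only, and all obligations are formulas of real arithmetic. For compact, chatter-free components, the main theorem is

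$$\text{compositionally provable}\;=\;\text{robustly safe}.$$

The difficulty is memory. Components are nondeterministic, take hidden jumps, and may remember an event forever. A recorder has to keep track of everything they might have done. It must do so with finitely many real numbers, on arbitrary measurable signals, and for unbounded time. Ordinary numerical approximation fails because its errors accumulate. Our recorder approximates a level-set equation for the possible states of a component and adds a small bistable term. This term pushes "possible" and "impossible" apart, so numerical errors are repaired as fast as they arise.

**Summary.** The contributions are as follows.

1. A calculus of four rules is sound, and its compositional proofs establish exactly the robust safety properties (Theorem 12). In a tree-shaped network, each recorder reads a single link. Completeness for robust liveness follows, and so does completeness for open properties over bounded time without a robustness hypothesis (Corollaries 16 and 17).
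2. Every component has a canonical contract for each margin and speed bound. The contract depends neither on the environment nor on the property (Theorem 15).
3. Exact safety admits no such theorem, even with an arbitrary oracle, and the dimension of the canonical recorder is essentially optimal (Theorems 18 and 19).

The theorem of [1] covers all formulas of its logic and unbounded variables, so neither result implies the other.

**Outline.** Section 2 defines components and robustness, and Section 3 gives the calculus. Section 4 proves completeness and its limits. Sections 5 and 6 contain related work and conclusions. Supporting proofs are in the appendices.

## 2 Coupled Hybrid Components

Components are open versions of the hybrid inclusions of [19], with synchronous channels as in [1]. Throughout, $|\cdot|$ is the maximum norm and $|\cdot|_2$ is the Euclidean norm. Distances refer to the maximum norm. Polynomials have rational coefficients.

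### 2.1 Syntax

**Definition 1 (Components).** A *component* $\alpha$ of dimension $n\ge1$ has a vector $x$ of $n$ private variables, a finite set $W$ of *signals*, and a finite set $C$ of *channels*. It is given by a state space $X\subseteq\mathbb R^n$ and relations

$$\mathit{Init}\subseteq X,\qquad \mathit{Flow}\subseteq X\times[-1,1]^W\times\mathbb R^n,\qquad \mathit{Jump}_c\subseteq X\times[-1,1]\times X\quad(c\in C).$$

All these sets are compact and defined by formulas of real arithmetic.

The relation $\mathit{Flow}(x,w,v)$ allows velocity $v$ in state $x$ when the signals have value $w$. It can express differential equations with inputs, disturbances, evolution domains, and outputs such as $w_1=x_1$. The relation $\mathit{Jump}_c(x,m,x^+)$ allows a jump from $x$ to $x^+$ with message $m$ on channel $c$. Internal steps are jumps on channels that no other component has.

A sequential program of [1] with bounded variables and closed tests and domains becomes a component by rescaling and by making its program counter a private variable.

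**Definition 2 (Parallel composition).** Let $\alpha$ and $\beta$ have disjoint private variables. Then $\alpha\parallel\beta$ has the product state space and the signals and channels of both. Its relations $\mathit{Init}$ and $\mathit{Flow}$, and $\mathit{Jump}_c$ for shared $c$, are the conjunctions of those of $\alpha$ and $\beta$. On an unshared channel, the owner jumps while the other component stays at the same point of its state space.

Composition is associative and commutative. Since both components can constrain shared signals, it includes continuous feedback.

**Example 3 (Coupled cars).** A follower continuously copies the throttle $w$ of a leader. Car $i\in\{1,2\}$ has a speed deviation $x_i\in[-2,2]$ that is initially $0$ and follows $x_i'=w-x_i+d_i$. The disturbances $|d_i|\le1/10$ are private. The safety property is $|x_1-x_2|<1/2$.

### 2.2 Semantics

**Definition 4 (Runs).** A *run* starts in $\mathit{Init}$ and consists of finitely many consecutive steps. A step is either a jump in some $\mathit{Jump}_c$ or a flow. A flow is a Lipschitz curve $x(t)$ of positive duration, together with a measurable $w(t)$, such that $(x(t),w(t),x'(t))\in\mathit{Flow}$ almost everywhere.

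The set of final states of runs is $\operatorname{reach}(\alpha)\subseteq X$. For a real-arithmetic formula $\psi$ over the private variables, the judgment $[\alpha]\psi$ is *valid* if $\psi$ holds on $\operatorname{reach}(\alpha)$.

### 2.3 Robustness

**Definition 5 (Robustness).** For rational $\delta>0$, the component $\alpha^\delta$ replaces $X$, $\mathit{Init}$, $\mathit{Flow}$, and each $\mathit{Jump}_c$ by their closed $\delta$-neighborhoods $X^\delta,\mathit{Init}^\delta,\dots$, with signals and messages kept in $[-1,1]$. The judgment $[\alpha]\psi$ is *robust* if $[\alpha^\delta]\psi$ is valid for some $\delta>0$.

**Definition 6 (Chatter).** A set $H$ of channels is *tame* in $\alpha$ if, for some $k$, there is no chain $x_0\to x_1\to\dots\to x_k$ of jumps on channels in $H$. A component is *chatter-free* if the set of all its channels is tame.

For example, a controller with a positive minimum cycle time is chatter-free.

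In a parallel composition, **$H$ is tame whenever each of its channels belongs to a chatter-free constituent.** Indeed, a long chain involves one such constituent many times, and jumps that do not involve it leave its state unchanged.

The next lemma relates perturbations of a system to perturbations of its parts. Its proof is in Appendix A.

**Lemma 7 (Perturbation).**

1. Every point within distance $\varepsilon$ of a point of $\operatorname{reach}(\alpha^\delta)$ lies in $\operatorname{reach}(\alpha^{\delta+\varepsilon})$.
2. For every $\delta>0$ there is $\varepsilon>0$ such that each relation of $(\alpha^\varepsilon\parallel\beta^\varepsilon)^\varepsilon$ is contained in the corresponding relation of $(\alpha\parallel\beta)^\delta$.
3. If $H$ is tame in $\alpha$, there are $k$ and $\tau,\delta>0$ such that, in every run of $\alpha^\delta$, any $k$ successive jumps that are all on $H$ span more than $\tau$ time units.
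4. If the unshared channels are tame in $\alpha\parallel\beta$, then $[\alpha\parallel\beta]\psi$ is robust if and only if $[\alpha^\varepsilon\parallel\beta^\varepsilon]\psi$ is valid for some $\varepsilon>0$.

## 3 Axiomatization

### 3.1 Proof Calculus

**Definition 8 (Recorders and barriers).** A *recorder* $\rho$ is a component whose state space is a rational box $Z=\prod_j[l_j,u_j]$, whose initial set is one rational point, and whose dynamics are

$$z'=g(z,w),\qquad z^+=G_c(z,m).$$

Here $g$ and the $G_c$ are polynomial, and $G_c$ maps $Z\times[-1,1]$ into $Z$. For all signal values, $g_j>0$ on the face $z_j=l_j$ and $g_j<0$ on the face $z_j=u_j$.

A polynomial $p$ is a *barrier* for $\alpha$ if the following formulas are valid:

$$\begin{aligned}
\mathit{Init}(x)&\to p(x)>0,\\
\mathit{Flow}(x,w,v)\land p(x)=0&\to\nabla p(x)\cdot v>0,\\
\mathit{Jump}_c(x,m,x^+)\land p(x)\ge0&\to p(x^+)>0\qquad(c\in C).
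\end{aligned}$$

The calculus has four rules:

$$(\parallel)\ \frac{[\alpha]\psi}{[\alpha\parallel\beta]\psi}\qquad\qquad(\mathrm{rec})\ \frac{[\alpha\parallel\rho]\psi}{[\alpha]\psi}\quad(\rho\text{ a recorder whose variables are not in }\psi)$$

$$(\mathrm M)\ \frac{[\alpha]\varphi_1\quad\cdots\quad[\alpha]\varphi_r\quad\bigwedge_i\varphi_i\to\psi}{[\alpha]\psi}\qquad\qquad(\mathrm{bar})\ \frac{p\text{ is a barrier for }\alpha}{[\alpha]\,p>0}$$

Rule $(\parallel)$ is the parallel injection of [1]. Rule (rec) introduces auxiliary variables in the sense of [7]. It is a hybrid form of the bounded differential ghosts of [6]. Rule (bar) is a strict form of barrier certificates [15]. All arithmetic premises and side conditions are decidable [26].

**Theorem 9 (Soundness).** Every derivable judgment is valid. Every conclusion of (bar) is robust.

The proof is in Appendix A.

Rule (bar) could be applied to an entire network. The following definition excludes this and restricts recorders to interfaces.

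**Definition 10 (Compositional proofs).** An *architecture* for $\alpha_1\parallel\dots\parallel\alpha_N$ is a rooted tree on $\{1,\dots,N\}$ in which, of any two components that share a channel, one is an ancestor of the other. The *cut* of a non-root node $k$ consists of the signals and channels that occur both inside and outside the subtree of $k$.

A *compositional proof* of $[\alpha_1\parallel\dots\parallel\alpha_N]\psi$ along the architecture consists of:

- for every non-root $k$, a recorder $\rho_k$ with fresh variables whose signals and channels lie in the cut of $k$;
- for every $k$, a barrier $p_k$ for the *local system* $\Lambda_k$, the composition of $\alpha_k$, the recorders of its children, and $\rho_k$ if $k$ is not the root.

In addition, $\bigwedge_k p_k>0\to\psi$ must be valid in real arithmetic.

These data give a derivation: apply (bar) to each $\Lambda_k$, inject the results into the full system, combine them by (M), and remove the recorders by (rec). No obligation mentions the dynamics of two components.

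Every linear order of the components is an architecture, so every network has one. If the graph of shared signals and channels is a tree, that tree is an architecture, and each cut is a single link.

### 3.2 Examples

**Example 11.** In Example 3, the first car can reach $x_1=1$ and the second can reach $x_2=-1$. Hence no pair of local postconditions over $x_1$ and $x_2$ alone proves safety.

Add the recorder $z'=w-z$ on $[-2,2]$ with initial value $0$, and let $p_i=1/16-(x_i-z)^2$. Where $p_i=0$, its derivative is

$$2(x_i-z)^2-2(x_i-z)d_i\ \ge\ \tfrac18-\tfrac1{20}\ >\ 0 .$$

Thus $p_i$ is a barrier for car $i$ composed with the recorder. Together, $p_1>0$ and $p_2>0$ imply $|x_1-x_2|<1/2$.

## 4 Completeness

The recorder in Example 11 can imitate the cars because their dynamics forget disturbances. The main result needs no such property.

**Theorem 12 (Compositional completeness).** Let $\alpha_1,\dots,\alpha_N$ be chatter-free components, and fix any architecture. Then $[\alpha_1\parallel\dots\parallel\alpha_N]\psi$ has a compositional proof along this architecture if and only if it is robust.

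*Proof outline.* A robust property of a single system has a barrier (Section 4.1). The main step replaces a component $\alpha$ in a robust judgment $[\alpha\parallel\gamma]\psi$ by a recorder $\rho$ and a contract $\varphi(x,z)$ such that

$$[\alpha\parallel\rho]\varphi\qquad\text{and}\qquad[\rho\parallel\gamma]\,\forall x\,(\varphi\to\psi)$$

are both robust again (Section 4.2). Since robustness is preserved, the step can be repeated from the leaves of the architecture to its root (Section 4.3).

### 4.1 Barriers for a Single System

Converse barrier theorems under robustness are known [17, 18]. We need a version with bounds on derivatives. Both results of this subsection are proved in Appendix B.

**Lemma 13 (Smooth barriers).** There is an absolute constant $B_0$ such that, for every component $\beta$ and rational $\delta>0$, some smooth function $q$ on the whole ambient space satisfies:

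- **(Q1)** $|\nabla q\cdot v|\le|v|/\delta$ for all $v$, and $|\partial_k^2q|\le B_0/\delta^2$ for all $k$.
- **(Q2)** $q\le1$ on $\mathit{Init}$.
- **(Q3)** If $\mathit{Flow}(x,w,v)$ and $3\le q(x)\le5$, then $\nabla q(x)\cdot v\le-1$.
- **(Q4)** If $\mathit{Jump}_c(x,m,x^+)$ and $q(x)\le5$, then $q(x^+)\le1$.
- **(Q5)** If $q(x)\le6$, then $x\in\operatorname{reach}(\beta^{20\delta})$.

**Corollary 14 (Polynomial barriers).** If $[\beta]\psi$ is robust, then $\beta$ has a barrier $p$ such that $p>0\to\psi$ is valid.

### 4.2 Canonical Recorders

Say that $[\alpha\parallel\gamma]\psi$ has *margin* $\delta$ if $[(\alpha^{4\delta}\parallel\gamma^{4\delta})^{20\delta}]\psi$ is valid. By Lemma 7(2), every robust judgment has a positive margin.

**Theorem 15 (Canonical recorders).** Let $\alpha$ have dimension $n$ and velocities bounded by a rational $M\ge1$. Fix an *interface*, that is, some of its signals and channels, such that the remaining channels are tame. Let $\delta\in(0,1]$ be rational.

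There are a recorder $\rho$ over this interface, of dimension $O(\delta^{-2n})$, and a linear-arithmetic formula $\varphi(x,z)$ with the following properties.

1. $[\alpha\parallel\rho]\varphi$ is robust.
2. Let $\gamma$ be any component that shares exactly this interface with $\alpha$, whose other channels are tame, and whose velocities are bounded by $M$. If $[\alpha\parallel\gamma]\psi$ has margin $\delta$, then $[\rho\parallel\gamma]\,\forall x\,(\varphi\to\psi)$ is robust.

The constant in the dimension bound depends only on $n$, $M$, and the diameter of the state space of $\alpha$.

*Proof.* Signals and channels of $\alpha$ outside the interface are called *hidden*. The letter $w$ denotes the values of the interface signals.

**Constants.** Fix two smooth functions:

- a nonincreasing $\sigma$ that equals $2$ on $(-\infty,3]$ and $1/4$ on $[5,\infty)$, with $\sigma'<0$ on $(3,5)$;
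- a nondecreasing $\chi$ that equals $-1$ on $(-\infty,1/2]$ and $3/4$ on $[5/8,\infty)$.

Choose a rational $\lambda\in(0,1]$ such that $|\sigma'(s)|\ge\lambda$ whenever $3/8\le\sigma(s)\le1$. Choose an integer $B\ge2$ such that, for every $q$ satisfying (Q1), the function $S=\sigma\circ q$ satisfies $|\nabla S\cdot v|\le B|v|/\delta$ and $|\partial_k^2S|\le B/\delta^2$. Both constants are absolute. Put

$$h=\frac{\lambda\delta^2}{16BnM},\qquad K=8\Big(\frac{2nM}h+\frac{BM}\delta+\frac{2nM(1+\max\chi')}\delta+2\Big).$$

**The grid.** Let $\Gamma=h\mathbb Z^n\cap X^{2\delta}$, where $X$ is the state space of $\alpha$. We may assume $X\ne\emptyset$. Then $\Gamma$ has $O(\delta^{-2n})$ points.

The recorder state is $z\in[0,1]^\Gamma$, and a high value of $z_a$ means that $\alpha$ may be near $a$. Set $z_a=0$ for lattice points $a\notin\Gamma$. The contract is

$$\varphi(x,z)\ \equiv\ \bigvee_{a\in\Gamma}\big(|x-a|\le h\ \land\ z_a>\tfrac12\big).$$

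Define the upwind difference

$$D_vf(a)=\sum_{k=1}^n|v_k|\,\frac{f(a-h\operatorname{sgn}(v_k)e_k)-f(a)}h .$$

It is *monotone*: if $f\le\tilde f$ on the lattice and $f(a)=\tilde f(a)$, then $D_vf(a)\le D_v\tilde f(a)$. If $|\partial_k^2f|\le B/\delta^2$ for all $k$ and $|v|\le2M$, then Taylor's theorem gives

$$|D_vf(a)+\nabla f(a)\cdot v|\ \le\ nMhB/\delta^2\ =\ \lambda/16 .\tag{1}$$

For $a,b\in\Gamma$, write $b\to a$ if $(b,m,a)\in\mathit{Jump}_c^{2\delta}$ for some hidden channel $c$ and message $m$. Let $\prec$ be the transitive closure of $\to$, and let $\preceq$ be its reflexive transitive closure.

**The recorder.** Let $d_F(a,w,v)$ be the distance to the projection of $\mathit{Flow}$ that forgets hidden signals. Let $d_c(b,m,a)$ be the distance to $\mathit{Jump}_c$. Define

$$\operatorname{on}(s)=\min\{1,\max\{0,8s-3\}\},\qquad\operatorname{near}(s)=\min\{1,\max\{0,3-s/\delta\}\}.$$

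Thus $\operatorname{on}$ is $0$ up to $3/8$ and $1$ from $1/2$ on, while $\operatorname{near}$ is $1$ up to $2\delta$ and $0$ from $3\delta$ on. With $\max\emptyset=0$, define for $a\in\Gamma$ and interface channels $c$:

$$\begin{aligned}
T_a(z,w)&=\max_{|v|\le2M}\Big(D_vz(a)-K\big(1-\operatorname{near}(d_F(a,w,v))\big)\Big)+\lambda\big(z_a-\tfrac12\big),\\
J_a(z)&=\tfrac18+\tfrac34\max_{b\prec a}\operatorname{on}(z_b),\\
g^\circ_a(z,w)&=\min\Big\{K\big(\tfrac78-z_a\big),\ \max\big\{T_a(z,w),\ K(J_a(z)-z_a)\big\}\Big\},\\
G^\circ_{c,a}(z,m)&=\tfrac18+\tfrac34\max_{b\in\Gamma,\ a'\preceq a}\operatorname{on}(z_b)\operatorname{near}(d_c(b,m,a')).
\end{aligned}$$

The term $T_a$ transports $z$ along the possible flows, and its last summand repairs numerical errors. The term $J_a$ anticipates hidden jumps.

All these functions are continuous. By the Weierstrass theorem, choose polynomial maps $g$ and $G_c$ with $|g-g^\circ|\le\lambda/32$ and $|G_c-G_c^\circ|\le1/32$ on their compact domains. Initially, let $z_a=7/8$ if $a'\preceq a$ for some $a'\in\Gamma\cap\mathit{Init}^{2\delta}$, and $z_a=1/8$ otherwise.

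We have $g_a^\circ\ge K/8$ at $z_a=0$ and $g_a^\circ\le-K/8$ at $z_a=1$. Also $G^\circ_{c,a}\in[1/8,7/8]$. Hence these data define a recorder $\rho$.

Both parts of the theorem use the following fact, which is proved in Appendix A.

> **(Flow principle)** Let $f_1,\dots,f_r$ be $C^1$ functions. Suppose that $\nabla f_j(x)\cdot v>0$ whenever $\mathit{Flow}(x,w,v)$ holds, all $f_i(x)\ge0$, and $f_j(x)=0$. Then the flows of every sufficiently small perturbation preserve $\bigwedge_if_i>0$.

By Lemma 7(2), the conclusion for $\alpha\parallel\rho$ or $\rho\parallel\gamma$ also covers separate perturbations of the two factors. Below, $\varepsilon\le\min\{\delta,1/32\}$ is small enough for this purpose. In $\rho^\varepsilon$, all coordinates lie in $[-\varepsilon,1+\varepsilon]$, and every jump $(z,m,z^+)$ satisfies

$$|z^+-G_c^\circ(\bar z,\bar m)|\le\tfrac1{16}\quad\text{for some }(\bar z,\bar m)\text{ within }\varepsilon\text{ of }(z,m).\tag{2}$$

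**Part 1: the recorder never loses the true state.** Put $P(s)=3/4-|s|_2^2/\delta^2$ and $Q=\chi\circ P$. We show that all runs of $\alpha^\varepsilon\parallel\rho^\varepsilon$ satisfy

$$z_a>P(a-x)\quad(a\in\Gamma),\qquad\qquad z_a>Q(b-x)\quad(b\prec a).\tag{3}$$

For $x\in X^\varepsilon$, let $\hat x$ be a nearest lattice point. Then $\hat x\in\Gamma$ and $P(\hat x-x)\ge5/8$, so $Q(\hat x-x)=3/4$. Thus (3) implies $z_{\hat x}>5/8$ and hence $\varphi$. Part 1 then follows from Lemma 7(4).

*Flows.* We apply the flow principle. Take a point of the flow relation of $\alpha\parallel\rho$ at which $x$ has velocity $v$. Suppose that all inequalities (3) hold weakly and one is an equality.

Suppose first that $z_a=P(s)$, where $s=a-x$. Then $0\le z_a\le3/4$ and $|s|_2\le\delta$. The right-hand side changes at the rate $-\nabla P(s)\cdot v$, which has absolute value at most $2nM/\delta$.

The velocity $\tilde v=v+s$ satisfies $|\tilde v|\le2M$ and $d_F(a,w,\tilde v)\le\delta$, so it incurs no penalty in $T_a$. Moreover, $z\ge P(\cdot-x)$ on the whole lattice, since $P(\cdot-x)<0$ outside $\Gamma$. Monotonicity and (1) give

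$$\begin{aligned}
T_a&\ge-\nabla P(s)\cdot\tilde v-\tfrac\lambda{16}+\lambda\big(z_a-\tfrac12\big)\\
&=-\nabla P(s)\cdot v+2\big(\tfrac34-z_a\big)+\lambda\big(z_a-\tfrac12\big)-\tfrac\lambda{16}\\
&\ge-\nabla P(s)\cdot v+\tfrac{3\lambda}{16}.
\end{aligned}$$

Also $K(7/8-z_a)\ge K/8$. Hence $g_a>-\nabla P(s)\cdot v$, as required.

Suppose next that $z_a=Q(b-x)$ with $b\prec a$. Since $z_a\ge0$, we have $z_b\ge P(b-x)>1/2$. Therefore $J_a=7/8$ and $g_a^\circ=K(7/8-z_a)\ge K/8$. The rate of $Q(b-x)$ is at most $2nM\max\chi'/\delta$, which is less than $g_a$.

*Initial states and jumps.* Call $a'\in\Gamma$ *close* to $x$ if $|a'-x|_2\le\delta$. If $a'$ is not close, then $P(a'-x)$ and $Q(a'-x)$ are below $-1/4$, so the corresponding inequalities hold automatically. Since $P,Q\le3/4$, it suffices to establish in the new state:

$$z_a>\tfrac34\quad\text{whenever }a'\preceq a\text{ for some close }a'.$$

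- Initially, a close $a'$ lies in $\mathit{Init}^{2\delta}$, so $z_a\ge7/8-\varepsilon$.
- At a hidden jump $(x,m,x^+)$, every $a'$ close to $x^+$ satisfies $\hat x\to a'$. Thus $\hat x\prec a$, and (3) before the jump gives $z_a>Q(\hat x-x)=3/4$. The recorder does not move.
- At an interface jump, $z_{\hat x}>5/8$ gives $\operatorname{on}(\bar z_{\hat x})=1$ in (2). Every $a'$ close to $x^+$ has $d_c(\hat x,\bar m,a')\le\delta+\varepsilon\le2\delta$. Hence $G_{c,a}^\circ(\bar z,\bar m)=7/8$ and $z_a^+\ge13/16$.

**Part 2: the recorder never admits a dangerous state.** Let $y$ be the variables of $\gamma$. Apply Lemma 13 to $\beta=\alpha^{4\delta}\parallel\gamma^{4\delta}$ to obtain $q(x,y)$, and put $S=\sigma\circ q$. We show that all runs of $\rho^\varepsilon\parallel\gamma^\varepsilon$ satisfy

$$z_a<S(a,y)\qquad(a\in\Gamma).\tag{4}$$

This suffices. If $\varphi(x,z)$ holds with witness $a$, then $S(a,y)>1/2$, so $q(a,y)<5$. By (Q1), $q(x,y)\le6$. By (Q5) and the margin, $\psi(x,y)$ holds. Part 2 then follows from Lemma 7(4).

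Applying (Q4) along a chain of hidden jumps shows, for every $y$ in the state space of $\gamma^{4\delta}$:

$$b\prec a\ \text{ and }\ q(b,y)\le5\quad\Longrightarrow\quad q(a,y)\le1.\tag{5}$$

*Flows.* Take a point of the flow relation of $\rho\parallel\gamma$ at which $y$ has velocity $u$. Suppose that (4) holds weakly and $z_a=S(a,y)$. Then $1/4\le z_a\le1$. Let $r=\nabla_yS(a,y)\cdot u$, so $|r|\le BM/\delta$. We show that $K(J_a-z_a)$ and $T_a$ are both at most $r-\lambda/16$. This gives $g_a<r$, as the flow principle requires.

If $J_a>1/8$, then some $b\prec a$ has $S(b,y)\ge z_b>3/8$. By (5), $S(a,y)=2$, which contradicts $z_a\le1$. Hence $K(J_a-z_a)\le-K/8\le r-1$.

Now consider a velocity $v$ in the maximum that defines $T_a$. If $d_F(a,w,v)\ge3\delta$, its contribution to $T_a$ is at most $2nM/h-K+1\le r-1$. Otherwise, $(v,u)$ is a possible velocity of $\beta$ at $(a,y)$. Since $\sigma'$ vanishes outside $(3,5)$, (Q3) gives

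$$\nabla_xS\cdot v+r\ \ge\ |\sigma'(q(a,y))|.$$

We have $z\le S(\cdot,y)$ on the whole lattice. By monotonicity and (1), the contribution of $v$ is therefore at most

$$r-|\sigma'(q(a,y))|+\tfrac\lambda{16}+\lambda\big(z_a-\tfrac12\big).$$

If $z_a\le3/8$, the last summand is at most $-\lambda/8$. If $z_a>3/8$, then $|\sigma'(q(a,y))|\ge\lambda$ and the last summand is at most $\lambda/2$. In both cases the contribution is at most $r-\lambda/16$.

*Initial states and jumps.*

- A coordinate with nominal initial value $1/8$ starts below $1/4\le S$. If the value is $7/8$, then (Q2) and (5) give $S(a,y)=2$.
- At a jump of $\gamma$ outside the interface, $z$ is unchanged. If $q(a,y)\le5$, then $S(a,y^+)=2$ by (Q4). Otherwise $S(a,y)=1/4$ is already minimal. In both cases $S(a,y^+)\ge S(a,y)$.
- At an interface jump, use (2). If $G_{c,a}^\circ(\bar z,\bar m)=1/8$, then $z_a^+\le3/16<1/4$. Otherwise there are $b$ and $a'\preceq a$ with $\bar z_b>3/8$ and $d_c(b,\bar m,a')<3\delta$. Then $S(b,y)>z_b>1/4$, so $q(b,y)<5$. Also $(b,m,a')\in\mathit{Jump}_c^{4\delta}$. By (Q4) and (5), $S(a,y^+)=2>z_a^+$. ∎

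The environment and the property enter only through the function $S$, which is not part of the recorder. Thus one verified contract for $\alpha$ serves all environments and properties with the given margin and speed bound. This is a form of modular completeness in the sense of [9].

### 4.3 Proof of Compositional Completeness

*Proof of Theorem 12.* Suppose the judgment is robust. Process the non-root nodes with children before parents. At each stage, let $\Sigma$ be the composition of the unprocessed components and the recorders of those processed nodes whose parent is unprocessed. We maintain a formula $\psi_\Sigma$ such that $[\Sigma]\psi_\Sigma$ is robust and

$$\psi_\Sigma\land\bigwedge_{j\text{ processed}}p_j>0\ \to\ \psi\tag{6}$$

is valid. Initially $\psi_\Sigma=\psi$.

Every channel of $\Sigma$ belongs to an unprocessed component. Indeed, a channel of a recorder $\rho_j$ in $\Sigma$ lies in the cut of $j$. By the definition of an architecture, it belongs to a proper ancestor of $j$, and these ancestors are unprocessed.

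To process $k$, write $\Sigma=\alpha\parallel\gamma$, where $\alpha$ consists of $\alpha_k$ and the recorders of its children. The signals and channels of $\alpha$ occur in the subtree of $k$, and those of $\gamma$ occur outside it. Hence their common interface lies in the cut of $k$.

Each unshared channel of $\alpha$ belongs to $\alpha_k$. Each unshared channel of $\gamma$ belongs to an unprocessed component within $\gamma$. Both sets of channels are therefore tame.

Apply Theorem 15 with a margin for $[\Sigma]\psi_\Sigma$ and a common speed bound. This yields $\rho_k$ and $\varphi$. Since $\alpha\parallel\rho_k=\Lambda_k$, Corollary 14 gives a barrier $p_k$ for $\Lambda_k$ such that $p_k>0\to\varphi$ is valid. Continue with the system $\rho_k\parallel\gamma$ and the formula $\forall x\,(\varphi\to\psi_\Sigma)$, where $x$ are the variables of $\alpha$. Robustness and (6) are preserved.

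When only the root is left, $\Sigma$ is its local system. Corollary 14 gives the last barrier, and (6) gives the final implication.

Conversely, suppose a compositional proof is given. Let $\alpha$ be the whole network and $\rho$ the composition of all recorders, which is again a recorder. If $N=1$, Theorem 9 applies directly, so assume $N>1$. All channels of $\alpha\parallel\rho$ belong to chatter-free constituents.

By Theorem 9, each $[\Lambda_k^\varepsilon]\,p_k>0$ is valid for small $\varepsilon$. Inject the $\varepsilon$-perturbation of the rest of $\alpha\parallel\rho$ and apply Lemma 7(4). This shows that $[\alpha\parallel\rho]\,p_k>0$ is robust for every $k$, so $[\alpha\parallel\rho]\psi$ is robust. By Lemma 7(2), $[\alpha^\varepsilon\parallel\rho]\psi$ is valid for small $\varepsilon$. Rule (rec) gives $[\alpha^\varepsilon]\psi$. ∎

Compositional proofs are finite objects that can be checked by an algorithm. Enumerating them therefore finds a proof for exactly the robust judgments. For two components, Theorem 15 bounds the recorder dimension in terms of the smaller component. For many components the construction is iterated, and we claim no useful size bound.

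The next two consequences are proved in Appendix C. In both, $\alpha$ is a network of chatter-free components with any architecture.

**Corollary 16 (Bounded time).** Suppose that the durations of the runs of $\alpha$ are bounded, that each set $\{v\mid\exists w\,\mathit{Flow}(x,w,v)\}$ is convex, and that $\psi$ defines an open set. Then $[\alpha]\psi$ has a compositional proof if and only if it is valid.

In the automata-theoretic treatment of liveness, one shows that an accepting event of a monitor occurs only finitely often. Such properties are covered as well, using the counting idea of [24].

**Corollary 17 (Liveness).** Suppose that, for some $\delta>0$, no infinite run of $\alpha^\delta$ has infinitely many jumps on channel $c$. Then there is $\ell$ with the following property. After a counter for $c$ is added to a component that has this channel, there is a compositional proof that the counter stays below $\ell$.

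### 4.4 Limits of Compositional Proofs

In [1], an oracle makes every valid property compositionally provable. Under continuous coupling, finite-dimensional recorders face an obstacle that no oracle removes.

Both results below use the Borsuk–Ulam theorem: every continuous map from the boundary of $[-1,1]^{d+1}$ to $\mathbb R^d$ takes the same value at some pair $\xi,-\xi$. Its use for dimension bounds follows the theory of nonlinear widths [23].

**Theorem 18 (Incompleteness for exact safety).** There are chatter-free components $\alpha_1,\alpha_2$ that share one signal, and linear-arithmetic formulas $\psi_\theta$ for rational $\theta\ge0$, with the following properties.

1. $[\alpha_1\parallel\alpha_2]\psi_\theta$ is valid for all $\theta\ge0$ and robust for all $\theta>0$.
2. Let $\rho$ be a $d$-dimensional recorder over the shared signal. Let $\varphi_1,\varphi_2$ be arbitrary predicates, not necessarily definable. If $[\alpha_i\parallel\rho]\varphi_i$ is valid for $i=1,2$ and $\varphi_1\land\varphi_2$ implies $\psi_\theta$, then $\theta\ge1/(d+1)$.

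In particular, no recorder suffices for $\psi_0$.

*Proof.* Each component integrates the signal $w$ until a moment of its own choosing. Its state is

$$(\tau_i,t_i,s_i,f_i)\in[0,1]^2\times[-1,1]\times\{0,1\},$$

initially zero, with

$$\tau_i'=1,\qquad t_i'=1-f_i,\qquad s_i'=(1-f_i)w,\qquad f_i'=0.$$

A jump on a private channel changes $f_i$ from $0$ to $1$ and keeps the other variables. Let

$$\psi_\theta\ \equiv\ |s_1-s_2|\le|t_1-t_2|+\theta .$$

Since $s_i=\int_0^{t_i}w$ and $|w|\le1$, every $\psi_\theta$ is valid. For $\theta>0$ the strict inequality is valid too, so Corollary 16 and Theorem 12 give robustness.

For a signal $w$ on $[0,1]$, let $\zeta(w)$ be the recorder state at time $1$. Suppose $\zeta(w)=\zeta(\tilde w)$. Run $\alpha_1$ under $w$ and $\alpha_2$ under $\tilde w$ until time $1$, and let both stop integrating at time $t$. Their final states satisfy $\varphi_1$ and $\varphi_2$ with the same recorder state. Hence

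$$\Big|\int_0^t(w-\tilde w)\Big|\le\theta\qquad\text{for all }t\in[0,1].\tag{7}$$

For $\xi$ on the boundary of $[-1,1]^{d+1}$, let $w_\xi$ take the value $\xi_j$ on the $j$-th of $d+1$ equal subintervals. The map $\xi\mapsto\zeta(w_\xi)$ is continuous, so $\zeta(w_\xi)=\zeta(w_{-\xi})$ for some $\xi$.

Some $|\xi_j|$ equals $1$. The integral in (7) then changes by $2/(d+1)$ over the $j$-th subinterval. At one of its endpoints, the integral has absolute value at least $1/(d+1)$. ∎

The property $\psi_0$ is easy to prove for the system as a whole. It becomes inductive when conjoined with $\tau_1=\tau_2$, $t_i\le\tau_i$, and $f_i=0\to t_i=\tau_i$. The obstacle lies in compositionality itself.

**Theorem 19 (Recorder dimension).** For all $n\ge1$ and $k\ge2$, there are two chatter-free components with state spaces in $[-1,1]^{2n+1}$ and zero velocities, and a property with margin $\delta=1/(100k)$, such that every compositional proof uses a recorder of dimension at least $k^n-1$.

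*Proof.* Put $L=k^n-1$. Identify $0,\dots,L$ with points of $[0,1]^n$ at mutual distance at least $1/k$. Each component has states $(i,j,s)$ with $i,j\in\{0,\dots,L\}$ and $s\in\{-1,0,1\}$, and starts in $(0,0,0)$.

There is one shared channel. If $i<L$, a component may move to $(i+1,j,s)$ on any message $m$. If $m=\pm1$, it may instead store the message by moving to $(i+1,i+1,m)$. Let

$$\psi\ \equiv\ \neg\big(|j_1-j_2|<\tfrac1{2k}\ \land\ s_1>\tfrac12\ \land\ s_2<-\tfrac12\big).$$

In the perturbation that defines margin $\delta$, all data are within $24\delta<1/(4k)$ of nominal data. Each component is thus near a unique nominal state, which changes only by nominal jumps. A violation of $\psi$ would require one message to be within $24\delta$ of both $1$ and $-1$. So $\psi$ has margin $\delta$.

The recorder state after the messages $\xi_1,\dots,\xi_L$ is continuous in $\xi$. If its dimension is less than $L$, it agrees on some pair $\xi,-\xi$ on the boundary of $[-1,1]^L$. We may assume $\xi_j=1$ for some $j$. Let the first component store message $j$ of $\xi$, and let the second store message $j$ of $-\xi$. Both barriers are then positive with the same recorder state, although $\psi$ fails. ∎

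Together with Theorem 15, this shows that the worst-case recorder dimension for $n$-dimensional components is $\delta^{-\Theta(n)}$ as $\delta\to0$.

## 5 Related Work

**Compositional logics.** Auxiliary variables [7] and communication histories [8] are the classical means of obtaining completeness for parallel programs. The closest work is [1], which brings histories and strongest postconditions to hybrid systems and from which we take parallel injection. Theorem 15 plays the role of its strongest postconditions. It gives up an arbitrarily small margin, and in return admits continuous coupling and has decidable obligations.

**Contracts for continuous interaction.** Sound compositional methods include assume-guarantee rules for hybrid models [12, 13], contracts for continuous-time systems [10], and dissipativity [14]. Cherkaoui Dekkaki et al. [11] recently proved that robust invariance of a Cartesian product is equivalent to local invariance conditions. Their result concerns a given invariant of product form. Safe systems need not have a safe invariant of that form, as Example 11 shows. To our knowledge, Theorem 12 is the first result guaranteeing checkable contracts for all robustly safe compact, chatter-free networks with continuous coupling.

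**Completeness without an oracle.** Fränzle [16] showed that robustness makes verification of hybrid systems effective. Ratschan [17] and Liu [18] prove converse barrier theorems. In differential dynamic logic, completeness without an oracle is known for semialgebraic invariants [5], open properties of compact initial value problems [3], robust safety of differential equations [4], and robust reachability of hybrid programs [2]. These results do not decompose parallel systems. Section 4.1 belongs to this line of work, and we claim no novelty for its qualitative content.

**Observers and filters.** Describing the possible states of a system by a Hamilton–Jacobi equation is standard in set-membership estimation [20]. Monotone difference schemes and their comparison arguments are also standard [21]. The additional ingredient here is the restoring term, which makes both comparisons hold for unbounded time and survive perturbation of the recorder. Approximation by finite-dimensional filters over unbounded time is classical under fading memory [22], which we do not assume.

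## 6 Conclusion

This article characterizes what compositional proofs with polynomial recorders can establish for compact, chatter-free hybrid components. They prove exactly the robust safety properties, for any topology and any mixture of messages and physical coupling. Parallel injection remains the only rule needed to combine components, and real arithmetic is the only background theory.

The lower bounds show the cost. An interface history must in general be retained in more dimensions as the margin shrinks, and at margin zero no finite dimension need suffice. It remains open which classes of networks have recorders whose size is independent of the number of components. For such classes, compositional proofs would provably avoid the state space explosion.

## Appendices

### A. Perturbations and Soundness of the Calculus

*Proof of Lemma 7.*

(1) Translate the whole run by a constant vector.

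(2) As $\varepsilon\to0$, each relation of $(\alpha^\varepsilon\parallel\beta^\varepsilon)^\varepsilon$ decreases through compact sets to the corresponding relation of $\alpha\parallel\beta$. It therefore eventually lies in the $\delta$-neighborhood of that relation.

(3) Take $k$ from Definition 6. If the claim fails, there are counterexamples with $\tau,\delta\to0$. Velocities are bounded, so the displacement between successive jumps tends to zero. By compactness, a subsequence converges to a chain of $k$ nominal jumps on $H$. This contradicts tameness.

(4) The forward direction follows from (2). For the converse, take $k$ and $\tau$ from (3) for the unshared channels. Consider a run $x$ of $(\alpha\parallel\beta)^\delta$ with $\delta$ small. Define an error vector $e$ along it:

- $e$ is zero initially and after every shared jump;
- $e'=-e$ during flows;
- at an unshared jump, the displacement of the idle component is added to that component's coordinates of $e$.

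Each such displacement has norm at most $2\delta$. Since the last shared jump, every time window of length $\tau$ contains fewer than $k$ jumps. Hence $|e|\le E\delta$, where $E=2k/(1-\exp(-\tau))$.

In $x-e$, idle components do not move at jumps. Its states and velocities differ from those of $x$ by at most $E\delta$. Translate $x-e$ by the final value of $e$. The result is a run of $\alpha^\varepsilon\parallel\beta^\varepsilon$ with $\varepsilon=(2E+1)\delta$, and it has the same final state as $x$. Since $E$ does not depend on $\delta$, the claim follows. ∎

*Proof of the flow principle.* By compactness, there is $\eta>0$ such that $\nabla f_j(x)\cdot v>0$ whenever $(x,w,v)\in\mathit{Flow}^\eta$, all $f_i(x)\ge0$, and $f_j(x)\le\eta$.

Suppose an $\eta$-perturbed flow starts with all $f_i>0$, and consider the first time at which some $f_j$ vanishes. Shortly before that time, $f_j$ is positive and has positive derivative almost everywhere. This is impossible. ∎

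*Proof of Theorem 9.* Rule $(\parallel)$ is sound because every run of $\alpha\parallel\beta$ projects to a run of $\alpha$. Rule (M) is immediate.

For (rec), the equation $z'=g(z,w(t))$ has local solutions for every measurable $w$. They stay in $Z$ because $g$ points strictly inward, so they exist for every duration. The maps $G_c$ are total and preserve $Z$. Thus every run of $\alpha$ extends to a run of $\alpha\parallel\rho$.

For (bar), compactness shows that the conditions on initial states and jumps persist for $\alpha^\delta$ when $\delta$ is small. The flow principle handles the flows. Hence $[\alpha^\delta]\,p>0$ is valid. ∎

### B. Existence of Barriers

*Proof of Lemma 13.* Let $R=\operatorname{reach}(\beta^{10\delta})$. If $R$ is empty, take $q=7$. Otherwise let $d(x)$ be the distance from $x$ to $R$, and put

$$q(x)=\mathbb E\,[d(x+\delta\xi)]/\delta .$$

Here the coordinates of $\xi$ are independent and have a fixed smooth density $\kappa$ supported in $[-1,1]$.

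The function $d$ is $1$-Lipschitz. Hence $q$ is smooth and $|q-d/\delta|\le1$. Placing one derivative on $d$ and one on the density gives (Q1) with $B_0=\int|\kappa'|$. Since $\mathit{Init}\subseteq R$, we get (Q2).

For (Q4), we have $d(x)\le6\delta$, so some $r\in R$ is within $7\delta$ of $x$. Then $(r,m,x^+)\in\mathit{Jump}_c^{10\delta}$. Thus $x^+\in R$ and $q(x^+)\le1$.

For (Q5), we have $d(x)\le7\delta$, and Lemma 7(1) applies.

For (Q3), let $\bar x$ be within $\delta$ of $x$. Then $\delta\le d(\bar x)\le7\delta$. Take any $r\in R$ with $|\bar x-r|\le8\delta$, and put $u=\delta(\bar x-r)/|\bar x-r|$.

For $0<t\le\delta/(|v|+\delta)$, the segment from $r$ to $r+t(v+u)$ stays within $10\delta$ of $x$. With the constant signal $w$, it is a flow of $\beta^{10\delta}$. Its endpoint therefore lies in $R$, and

$$d(\bar x+tv)\ \le\ |\bar x-r-tu|\ =\ |\bar x-r|-t\delta .$$

Take the infimum over $r$ and average over $\bar x=x+\delta\xi$. This gives $q(x+tv)\le q(x)-t$, and hence (Q3). ∎

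*Proof of Corollary 14.* Choose $\delta$ such that $[\beta^{20\delta}]\psi$ is valid, and let $f=4-q$. Choose an integer $r$ such that $X^{20\delta}$ lies in the open Euclidean ball of radius $r$ around the origin. Outside this ball, $f<-2$ by (Q5).

Approximate $f$ closely in $C^1$ on the ball of radius $4r$ by a polynomial $p_0$. Put

$$p=p_0-\big(|x|_2^2/(4r^2)\big)^k .$$

For large $k$, the polynomial $p$ is negative outside the ball of radius $r$. Inside that ball, we can ensure $|p-f|<1$ and $|\nabla(p-f)\cdot v|<1$ for all velocities $v$ of $\beta$.

Thus $p=0$ implies $3<q<5$, and $p\ge0$ implies $q<5$, and $q\le1$ implies $p>0$. By (Q2)–(Q4), $p$ is a barrier. By (Q5), $p>0$ implies $\psi$. ∎

### C. Bounded Time and Liveness

*Proof of Corollary 16.* By Theorems 9 and 12, it suffices to show that validity implies robustness. Let $T$ exceed the duration of every run of $\alpha$. Suppose that, for every $j$, some run of $\alpha^{1/j}$ ends outside $\psi$. Cut each such run at time $T$ if it lasts longer.

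By Lemma 7(3), these runs have a bounded number of jumps for large $j$. Merge adjacent flows. By the Arzelà–Ascoli theorem, pass to a subsequence with a fixed sequence of channels in which messages and durations converge and flows converge uniformly. The limit jumps belong to $\alpha$, because its relations are closed.

For flows we use the convergence theorem for differential inclusions [25]. It states that if $F$ has a compact graph and convex values, Lipschitz curves $x_j$ converge uniformly to $x$, and $(x_j,x_j')$ is almost everywhere within $o(1)$ of the graph of $F$, then $x'\in F(x)$ almost everywhere. Apply it to $F(x)=\{v\mid\exists w\,\mathit{Flow}(x,w,v)\}$. Obtain measurable signals by selecting the lexicographically least admissible $w$.

After discarding flows of duration zero, the limit is a run of $\alpha$. It either lasts for time $T$ or ends in the closed complement of $\psi$. Both are impossible. ∎

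*Proof of Corollary 17.* Assume $\delta\le1/2$. Cover $X^{\delta/2}$ by $\ell-1$ sets of diameter at most $\delta/2$.

If a run of $\alpha^{\delta/2}$ had $\ell$ jumps on $c$, two of them would have targets within $\delta/2$ of each other. Redirect the later jump to the earlier target and repeat the resulting cycle forever. This would be an infinite run of $\alpha^\delta$ with infinitely many jumps on $c$. So every run of $\alpha^{\delta/2}$ has at most $\ell-1$ such jumps.

The counter is the component with states $\{0,\dots,\ell\}$, initial state $0$, zero velocity, and jumps $i\to i+1$ on $c$ for $i<\ell$ and every message. Composing it with a component that has channel $c$ preserves chatter-freeness and the architecture.

In the $\delta/2$-perturbation of the extended network, the counter stays within $1/4$ of the number of jumps on $c$. It therefore stays below $\ell$. The property is robust, and Theorem 12 applies. ∎

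## References

1. M. Brieger, S. Mitsch, A. Platzer. Complete dynamic logic of communicating hybrid programs. arXiv:2408.05012, 2024.
2. N. Abou El Wafa, A. Platzer. Complete robust hybrid systems reachability. arXiv:2602.22853, 2026.
3. A. Platzer, L. Qian. Axiomatization of compact initial value problems: open properties. arXiv:2410.13836, 2024.
4. A. Platzer, L. Qian. Differential equation inductive robustness axiomatization. arXiv:2606.18685, 2026.
5. A. Platzer, Y. K. Tan. Differential equation invariance axiomatization. *J. ACM* 67(1), 2020.
6. Y. K. Tan, A. Platzer. An axiomatic approach to existence and liveness for differential equations. *Formal Aspects Comput.* 33, 2021.
7. S. Owicki, D. Gries. An axiomatic proof technique for parallel programs I. *Acta Informatica* 6, 1976.
8. J. Zwiers, W.-P. de Roever, P. van Emde Boas. Compositionality and concurrent networks: soundness and completeness of a proofsystem. *ICALP*, 1985.
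9. J. Zwiers, U. Hannemann, Y. Lakhnech, W.-P. de Roever, F. Stomp. Modular completeness: integrating the reuse of specified software in top-down program development. *FME*, 1996.
10. A. Saoud, A. Girard, L. Fribourg. Assume-guarantee contracts for continuous-time systems. *Automatica* 134, 2021.
11. O. Cherkaoui Dekkaki, S. Belamfedel Alaoui, O. Reynaud, M. Maghenem, A. Iovine, A. Saoud. Invariance is compositional for continuous-time systems: from sleekness to Lebesgue density. arXiv:2609.36539, 2026.
12. G. Frehse, Z. Han, B. Krogh. Assume-guarantee reasoning for hybrid I/O-automata by over-approximation of continuous interaction. *CDC*, 2004.
13. T. Henzinger, M. Minea, V. Prabhu. Assume-guarantee reasoning for hierarchical hybrid systems. *HSCC*, 2001.
14. J. C. Willems. Dissipative dynamical systems, part I: general theory. *Arch. Rational Mech. Anal.* 45, 1972.
15. S. Prajna, A. Jadbabaie. Safety verification of hybrid systems using barrier certificates. *HSCC*, 2004.
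16. M. Fränzle. Analysis of hybrid systems: an ounce of realism can save an infinity of states. *CSL*, 1999.
17. S. Ratschan. Converse theorems for safety and barrier certificates. *IEEE Trans. Autom. Control* 63(8), 2018.
18. J. Liu. Converse barrier functions via Lyapunov functions. *IEEE Trans. Autom. Control* 67(1), 2022.
19. R. Goebel, R. Sanfelice, A. Teel. *Hybrid Dynamical Systems: Modeling, Stability, and Robustness.* Princeton University Press, 2012.
20. A. Kurzhanski, P. Varaiya. *Dynamics and Control of Trajectory Tubes.* Birkhäuser, 2014.
21. M. Crandall, P.-L. Lions. Two approximations of solutions of Hamilton–Jacobi equations. *Math. Comp.* 43, 1984.
22. S. Boyd, L. Chua. Fading memory and the problem of approximating nonlinear operators with Volterra series. *IEEE Trans. Circuits Syst.* 32(11), 1985.
23. R. DeVore, R. Howard, C. Micchelli. Optimal nonlinear approximation. *Manuscripta Math.* 63, 1989.
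24. K. Claessen, N. Sörensson. A liveness checking algorithm that counts. *FMCAD*, 2012.
25. J.-P. Aubin, A. Cellina. *Differential Inclusions.* Springer, 1984.
26. A. Tarski. *A Decision Method for Elementary Algebra and Geometry.* University of California Press, 1951.
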